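\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\OM}{OM}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\DIV}{div}
\newcommand{\ptr}{/\!/}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
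\newcommand{\cZ}{\mathcal Z}
\newcommand{\En}{\mathscr E}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfn}{\mathsf n}

\title{The Onsager--Machlup function of a developed process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A process obtained by developing a Euclidean Brownian motion onto a manifold is in general neither Markovian nor elliptic. Its most probable paths have therefore been defined through the driving noise. We compute the Onsager--Machlup function of the developed process itself, allowing noise of any rank, a time-dependent covariance, a drift and any compatible connection. We derive equations for the resulting most probable paths and recover the development most probable paths of Grong and Sommer in the small noise limit. For anisotropic Brownian motion, the classical scalar curvature term is replaced by a sum of sectional curvatures, with weights given by a Dirichlet ground state. As a consequence, the two notions of most probable path agree for all covariances exactly on locally symmetric spaces.
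\end{abstract}

\maketitle

\section{Introduction}
The probability that a diffusion stays within distance $\ve$ of a given curve vanishes rapidly as $\ve\to0$, but the ratio of two such probabilities can have a finite limit. The Onsager--Machlup function \cite{OM} records this limit, and its minimizers are the most probable paths. The classical theory applies to elliptic Markov diffusions. Developed processes
\begin{equation}\label{SDE}
dx_t=\ptr_t\Sigma_t^{1/2}\circ dB_t+u_t(x_t)\,dt
\end{equation}
fall outside it for two reasons. Their covariance is parallel transported along the trajectory, and so depends on the past. Their noise may also be confined to a non-integrable subbundle $E$ of the tangent bundle.

Grong and Sommer \cite{GS} avoid these difficulties by using the energy of the anti-development in place of the Onsager--Machlup function. They call its critical points \emph{development most probable paths} (dMPPs), and their main result \cite[Theorem~3.1]{GS} is a system of equations for these curves. They point out in \cite[Section~2.3]{GS} that they know of no expression for the Onsager--Machlup function of $x_t$, even for zero drift and a constant, non-scalar covariance of full rank.

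In this paper, we determine this function for all processes covered by their theorem (Theorem~\ref{th:OM}). We then derive the equations for the paths that are most probable for $x_t$ itself (Theorem~\ref{th:MPP}). These contain three terms that are absent for dMPPs: a potential force, a magnetic force coming from the torsion, and a torque on the transported covariance. We also show when dMPPs give the right answer. They are limits of most probable paths as the noise vanishes (Proposition~\ref{prop:small}), and for anisotropic Brownian motion they are exact for all covariances if and only if the manifold is locally symmetric (Theorem~\ref{th:sym}).

For noise of full rank, our tubes are the usual Riemannian ones. For noise of lower rank, they have width $\ve$ along $E$ and $\ve^{1/3}$ in the remaining directions. They then depend on a choice of transversals to $E$, and so does the Onsager--Machlup function. We make no claim about tubes made of Carnot--Carath\'eodory balls.

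\subsection{Related work}
The Riemannian formula is due to Takahashi and Watanabe \cite{TW} and to Fujita and Kotani \cite{FK}. It has been extended to less regular curves \cite{Ze}, other norms \cite{Ca} and time-dependent metrics \cite{CP}. In these works the process is Markov and the tube is measured in the metric of its generator. The use of the driving process for anisotropic Brownian motion goes back to Sommer and Svane \cite{SS} and was continued in \cite{GSa,GS}.

For degenerate noise, Aihara and Bagchi \cite{AB} and Liu and Gao \cite{LG} treat additive noise acting on one block of coordinates. Wu, Chao and Duan \cite{WCD} recently extended this to multiplicative noise that a Lamperti transform makes additive. The bundle $E$ is integrable in these cases. Carfagnini and Gordina \cite{CG} treat the Heisenberg group, with tubes defined by a semi-metric on path space. Bally, Caramellino and Pigato \cite{BCP} give upper and lower bounds for tube probabilities under a H\"ormander condition. To our knowledge, no exact asymptotics were available for anisotropic developed processes or for general sub-Riemannian structures.

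The idea of expanding around a Dirichlet ground state comes from \cite{FK}; see also \cite{NW} for tubes around submanifolds. We combine it with the perturbed test functions of Papanicolaou, Stroock and Varadhan \cite{PSV}. The main additional point is to write the displacement from the curve in the random frame carried by the process. The rescaled displacement then has a deterministic covariance to leading order, and the frame becomes a slow variable. The variational argument of Section~\ref{sec:eq} adapts that of \cite{GS}.

\subsection{Outline}
Section~\ref{sec:set} introduces the processes, the tubes and the potential that enters our formula. We compute the Onsager--Machlup function in Section~\ref{sec:OM} and study its most probable paths in Section~\ref{sec:eq}. Section~\ref{sec:ex} evaluates the potential for Riemannian and sub-Riemannian examples. One computation on the unit ball is left to Appendix~\ref{app}.

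\section{Developed processes and tubes}\label{sec:set}
All manifolds are finite dimensional and all data are smooth. Repeated indices are summed unless we say otherwise.

\subsection{Developed processes}
Let $M$ be a connected manifold of dimension $d$, and let $E\subseteq TM$ be a subbundle of rank $J\ge1$ with a fiber metric $g$. Define $\sharp:T^*M\to E$ by $\langle\sharp\alpha,w\rangle=\alpha(w)$ for $w\in E$. Let $\nabla$ be an affine connection whose parallel transport $\ptr_t$ preserves $(E,g)$, with torsion $\cT$ and curvature $R$. We fix $o\in M$ and identify $E_o$ with $\R^J$ through an orthonormal frame $f_0$. For $t\in[0,T]$, let $u_t$ be a vector field and $\Sigma_t$ a symmetric positive definite $J\times J$ matrix.

Let $\pi:\Ort(E)\to M$ be the bundle of isometries $f:\R^J\to E_x$. We write $H_i(f)$ for the horizontal lift of $fe_i$, set $H_z=z^iH_i$, and let $hu_t$ be the horizontal lift of $u_t$. The solution of \eqref{SDE} starting at $o$ is $x_t=\pi(\hat x_t)$, where
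\[
d\hat x_t=(\Sigma_t^{1/2})^{ij}H_i(\hat x_t)\circ dB^j_t+hu_t(\hat x_t)\,dt,\qquad \hat x_0=f_0 .
\]
We will stop the process inside a compact set, so explosion plays no role. The generator of $(t,\hat x_t)$ is
\[
\cG=D+\tfrac12\Sigma_t^{ij}H_jH_i,\qquad D=\partial_t+hu_t .
\]

An absolutely continuous curve $\gamma$ with $\gamma_0=o$ is \emph{admissible} if
\begin{equation}\label{adm}
\dot\gamma_t=f_tv_t+u_t(\gamma_t),\qquad f_t=\ptr_tf_0,
\end{equation}
for a control $v\in L^2([0,T],\R^J)$. The dMPPs of \cite{GS} are the critical points, with $\gamma_T$ fixed, of
\[
\En(\gamma)=\frac12\int_0^T\langle\Sigma_t^{-1}v_t,v_t\rangle\,dt .
\]

\subsection{Tubes}
Choose a smooth family of local submanifolds $N_y\ni y$ with $T_yM=E_y\oplus T_yN_y$. For instance, take $N_y=\exp_y^\nabla(V_y)$ near $y$, where $V$ is a complement of $E$. Let $\pr:TM\to E$ be the projection with kernel $T_yN_y$. For an endomorphism $A$ of $TM$, set $\tr_EA=\tr(\pr A|_E)$. If $E=TM$, then $N_y=\{y\}$ and there is no choice to make.

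For $x$ near $y$, let $\varrho(x,y)$ be half the squared length of the short sub-Riemannian geodesic that leaves $N_y$ normally and ends at $x$. The next lemma, a version of the Gauss lemma, makes this precise. Derivatives of $\varrho$ are always taken in~$x$.

\begin{lemma}\label{lem:Phi}
The function $\varrho$ is smooth near the diagonal and vanishes exactly when $x\in N_y$. The field $\Phi=\sharp\,d\varrho$ satisfies $|\Phi|^2=2\varrho$, and
\[
\nabla_w\Phi=w\qquad\text{for } x\in N_y,\ w\in E_x .
\]
In particular, $\nabla\Phi=\pr$ at $x=y$.
\end{lemma}

\begin{proof}
Let $p\mapsto p_s$ be the Hamiltonian flow of $\mathsf h(p)=\frac12|\sharp p|^2$, and let $c_s$ be the base point of $p_s$, so that $\dot c_s=\sharp p_s$. Near $y$, the map $\sharp$ is an isomorphism from the conormal bundle of $N_y$ onto $E|_{N_y}$. By the inverse function theorem, $p\mapsto c_1$ is a diffeomorphism from a neighborhood of $0_y$ in the conormal bundle onto a neighborhood of $y$, and it depends smoothly on $y$. By definition, $\varrho(c_1,y)=\mathsf h(p)$.

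Since $\mathsf h$ is quadratic, the time-one flow pulls the Liouville form $\vartheta$ back to $\vartheta+d\mathsf h$. As $\vartheta$ vanishes on the conormal bundle, we get $d\varrho=p_1$ and $|\Phi|^2=2\mathsf h(p_1)=2\varrho$. Homogeneity gives $\Phi(c_s,y)=s\dot c_s$. Differentiating at $s=0$ gives $\nabla_{\sharp p}\Phi=\sharp p$.
\end{proof}

Let $\bar d$ be the distance of any Riemannian metric that extends $g$. For a curve $\gamma$ and small $\ve>0$, define the tube probability
\begin{equation}\label{tube}
\PP_\ve(\gamma)=\PP\big(\,|\Phi(x_t,\gamma_t)|<\ve\text{ and }\bar d(x_t,\gamma_t)<\ve^{1/3}\text{ for all }t\le T\,\big).
\end{equation}
If $E=TM$, then $|\Phi|$ is the Riemannian distance $d_g$, and
\[
\PP_\ve(\gamma)=\PP\Big(\max_{t\le T}d_g(x_t,\gamma_t)<\ve\Big).
\]

\subsection{The ground state potential}\label{sec:W}
Let $\BB\subset\R^J$ be the open unit ball, with coordinates $z$ and $L^2$-product $(\cdot,\cdot)$. For a positive definite $\Sigma$, let $\cL_0=\frac12\Sigma^{ij}\partial_i\partial_j$. Let $\mu$ be the first Dirichlet eigenvalue of $-\cL_0$ on $\BB$, and $\phi>0$ its normalized eigenfunction. The reduced resolvent $\cR$ is the symmetric operator defined by
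\[
(\cL_0+\mu)\cR h=-h+(\phi,h)\phi,\qquad \cR h|_{\partial\BB}=0,\qquad(\phi,\cR h)=0 .
\]

We use the following standard facts \cite{GT,Ka}. The eigenvalue $\mu$ is simple, so $\phi$ is even. The function $\phi$ lies in $C^\infty(\overline\BB)$, and $\cR$ preserves this space. All of $\mu$, $\phi$ and $\cR$ depend smoothly on $\Sigma$. By Hopf's lemma,
\begin{equation}\label{Hopf}
|h|\le C\|h\|_{C^1}\,\phi\qquad\text{whenever }h|_{\partial\BB}=0 .
\end{equation}

For $v\in\R^J$, write $\ell_v(z)=\langle\Sigma^{-1}v,z\rangle$. Then $(\cL_0+\mu)(\ell_v\phi)=v\cdot\partial\phi$. This and integration by parts give, for any matrix $A$ and any smooth function $h$,
\begin{equation}\label{ids}
\begin{aligned}
\cR(v\cdot\partial\phi)&=-\ell_v\phi,&\qquad(\ell_v\phi,v\cdot\partial\phi)&=-\tfrac12\langle\Sigma^{-1}v,v\rangle,\\
(\phi,Az\cdot\partial\phi)&=-\tfrac12\tr A,&(\phi,h\partial_j\phi+\partial_j(h\phi))&=0 .
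\end{aligned}
\end{equation}

Now let $f\in\Ort(E)_y$. Using the covariant derivatives of $\Phi(\cdot,y)$ at $y$, define
\begin{equation}\label{Ab}
A_iz=f^{-1}\nabla^2_{fz,fe_i}\Phi,\qquad b_i(z)=\tfrac12\big(f^{-1}\nabla^3_{fz,fz,fe_i}\Phi-A_iA_zz\big),
\end{equation}
where $A_z=z^jA_j$. Introduce the vector fields $Y_i=A_iz\cdot\partial$ and $Q_i=b_i(z)\cdot\partial$ on $\BB$, and the operators
\begin{equation}\label{P12}
P_1=\tfrac12\Sigma^{ij}(Y_j\partial_i+\partial_jY_i),\qquad P_2=\tfrac12\Sigma^{ij}(Y_jY_i+Q_j\partial_i+\partial_jQ_i).
\end{equation}
Here and below, products of operators denote compositions.

\begin{definition}
The \emph{ground state potential} is the function on $\Ort(E)$ given by
\[
W_\Sigma(f)=-(\phi,\,P_2\phi+P_1\cR P_1\phi).
\]
\end{definition}
It is smooth in $(\Sigma,f)$ and satisfies $W_{\kappa\Sigma}=\kappa W_\Sigma$ for $\kappa>0$. More explicit expressions are given in Section~\ref{sec:ex}.

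\section{The Onsager--Machlup function}\label{sec:OM}
Write $\mu_t$ and $\phi_t$ for the eigenvalue and eigenfunction belonging to $\Sigma_t$, and set $\Lambda_t=\int_0^t\mu_s\,ds$. For an admissible curve, define
\begin{equation}\label{OM}
\OM(\gamma)=\En(\gamma)+\int_0^T\Big(\tfrac12\tr_E\big(\nabla u_t+\cT(\dot\gamma_t,\cdot)\big)+W_{\Sigma_t}(f_t)\Big)\,dt .
\end{equation}
For all other curves, set $\OM(\gamma)=+\infty$.

\begin{theorem}\label{th:OM}
For every smooth curve $\gamma:[0,T]\to M$ with $\gamma_0=o$,
\[
\lim_{\ve\downarrow0}\,e^{\Lambda_T/\ve^2}\,\PP_\ve(\gamma)=\Big(\phi_0(0)\int_\BB\phi_T\,dz\Big)\,e^{-\OM(\gamma)} .
\]
In particular, $\PP_\ve(\gamma)/\PP_\ve(\tilde\gamma)\to e^{\OM(\tilde\gamma)-\OM(\gamma)}$ for every smooth admissible $\tilde\gamma$.
\end{theorem}

No bracket condition is imposed on $E$, and $\gamma$ may be a singular curve. The proof takes up the rest of this section.

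\subsection{Expansion of the generator}\label{sec:exp}
Fix $\gamma$. On an open neighborhood $\cO$ of $\{(t,f):\pi(f)=\gamma_t\}$ in $[0,T]\times\Ort(E)$, define
\[
Z(t,f)=f^{-1}\Phi(\pi(f),\gamma_t)\in\R^J,\qquad\cZ=\{Z=0\}.
\]
By Lemma~\ref{lem:Phi},
\begin{equation}\label{HZ}
H_iZ=e_i\quad\text{on }\cZ .
\end{equation}
All error terms in this subsection are uniform on the part of any fixed compact subset of $\cO$ where $|Z|\le\ve$.

We write $h=O_k$ if $h=\sum_{|\alpha|=k}Z^\alpha h_\alpha$ with $h_\alpha$ smooth. This holds as soon as $H_z^jh=0$ on $\cZ$ for all $z$ and $0\le j<k$. For $k=1$, this is Hadamard's lemma, since $Z$ is a submersion along $\cZ$. The induction step follows from the identity $H_z^kh=k!\sum z^\alpha h_\alpha$ on $\cZ$. The same holds for functions with smooth parameters.

Call $h$ \emph{slow} if $H_ih=0$ on $\cZ$ for all $i$. Slow functions form an algebra containing the functions of $t$. For any smooth $h$, the function $h^\flat=h-Z^iH_ih$ is slow and agrees with $h$ on $\cZ$. Define on $\cO$
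\begin{gather*}
A_iz=(H_zH_iZ)^\flat,\qquad b_i(z)=\tfrac12(H_z^2H_iZ-A_iA_zz),\\
v=-(DZ)^\flat,\qquad\beta z=H_zDZ .
\end{gather*}
Where $\pi(f)=\gamma_t$, the first line agrees with \eqref{Ab}. We have
\begin{equation}\label{Taylor}
H_iZ=e_i+A_iZ+b_i(Z)+O_3,\qquad DZ=-v+\beta Z .
\end{equation}
The first formula follows from the criterion above, since $A_i$ is slow and $H_z^2Z=A_zz$ on $\cZ$. The second is the definition of $v$.

Define $P_1$ and $P_2$ on all of $\cO$ by \eqref{P12}, and put
\[
X=D+v^iH_i,\qquad L=\tfrac12\langle\Sigma_t^{-1}v,v\rangle+\tfrac12\tr(\beta+A_v)-(\phi_t,P_2\phi_t+P_1\cR P_1\phi_t).
\]
By \eqref{Taylor}, the vector field $X$ is tangent to $\cZ$.

\begin{lemma}\label{lem:L}
If $\gamma$ is admissible, then $(t,f_t)$ is an integral curve of $X$ and $\OM(\gamma)=\int_0^TL(t,f_t)\,dt$.
\end{lemma}

\begin{proof}
The curve $(t,f_t)$ lies in $\cZ$ and has velocity $D+v_t^iH_i$, where $v_t$ is its control. Applying this velocity to $Z$ gives $v_t=v(t,f_t)$, which is the first claim.

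Fix a point of the curve, and let $X_0=D+v^iH_i$ with $v$ frozen at this point. There $X_0$ is tangent to $\cZ$, so $X_0H_kZ=0$ by \eqref{HZ}. Hence
\[
\tr(\beta+A_v)=H_kX_0Z^k=[H_k,X_0]Z^k .
\]
The definition of the torsion gives
\[
\pi_*[H_k,hu_t]=\nabla_{fe_k}u_t+\cT(u_t,fe_k),\qquad\pi_*[H_k,H_i]=\cT(fe_i,fe_k).
\]
By Lemma~\ref{lem:Phi}, $dZ=f^{-1}\pr\pi_*$ on $T_f\Ort(E)$ at our point. Therefore $\tr(\beta+A_v)=\tr_E(\nabla u_t+\cT(\dot\gamma_t,\cdot))$.
\end{proof}

For a smooth function $F(t,f,z)$ on $\cO\times\overline\BB$, write
\[
[F](t,f)=F(t,f,Z(t,f)/\ve).
\]
Inside the brackets, $H_i$ and $D$ act with $z$ fixed. We call $F$ slow if it is slow for each $z$.

\begin{lemma}\label{lem:exp}
For any smooth $F$, we have $\cG[F]=\ve^{-2}[\cL_0F]+O(\ve^{-1})$. If $F$ is slow, then
\[
\cG[F]=\ve^{-2}[\cL_0F]+\ve^{-1}[\cL_1F]+[\cL_2F]+O(\ve),
\]
where
\[
\cL_1=P_1-v\cdot\partial,\qquad\cL_2=P_2+\beta z\cdot\partial+D+\tfrac12\Sigma_t^{ij}(z^k\partial_j+\partial_jz^k)H_kH_i .
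\]
\end{lemma}

\begin{proof}
Let $\tilde F$ stand for smooth functions independent of $\ve$. The chain rule and \eqref{Taylor} give
\begin{align}
D[F]&=-\ve^{-1}[v\cdot\partial F]+[\beta z\cdot\partial F+DF],\label{DF}\\
H_i[F]&=\ve^{-1}[\partial_iF]+[\tilde F].\label{HF1}
\end{align}
These prove the first claim. If $F$ is slow, then $H_iF=Z^kH_kH_iF+O_2$. With $Q_i'=Q_i+z^kH_kH_i$, we therefore have
\begin{equation}\label{HF2}
H_i[F]=\ve^{-1}[\partial_iF]+[Y_iF]+\ve[Q_i'F]+\ve^2[\tilde F].
\end{equation}
The functions $\partial_iF$ and $Y_iF$ are again slow. Apply $H_j$, using \eqref{HF2} on the first two terms and \eqref{HF1} on the last two. This gives
\begin{align*}
H_jH_i[F]={}&\ve^{-2}[\partial_j\partial_iF]+\ve^{-1}[(Y_j\partial_i+\partial_jY_i)F]\\
&+[(Y_jY_i+Q_j'\partial_i+\partial_jQ_i')F]+O(\ve).
\end{align*}
Now contract with $\frac12\Sigma_t^{ij}$ and add \eqref{DF}.
\end{proof}

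The next lemma shows that, on the ground state, the generator reduces to the first order operator $X-L$.

\begin{lemma}\label{lem:test}
For every smooth function $G$ on $\cO$, there are smooth functions $\Psi_G=\Psi_G^\ve$ on $\{|Z|\le\ve\}$ such that
\[
\Psi_G=(G+O(\ve))[\phi],\qquad(\cG+\ve^{-2}\mu_t)\Psi_G=(XG-LG)[\phi]+O(\ve).
\]
\end{lemma}

\begin{proof}
The function $\cL_1\phi$ is odd in $z$, hence orthogonal to $\phi$. Set
\[
F_0=G^\flat\phi,\qquad F_1=G^\flat\cR\cL_1\phi,\qquad F_2=\cR(\cL_1F_1+\cL_2F_0),
\]
and $\Psi_G=[F_0+\ve F_1+\ve^2F_2]$. The first assertion follows from \eqref{Hopf}.

The coefficients of $\cL_1$ are slow, so $F_0$ and $F_1$ are slow. In Lemma~\ref{lem:exp}, the terms of order $\ve^{-2}$ and $\ve^{-1}$ cancel, and we are left with
\[
(\cG+\ve^{-2}\mu_t)\Psi_G=(\phi,\cL_1F_1+\cL_2F_0)\,[\phi]+O(\ve).
\]
By \eqref{ids} and $(\phi,\partial_t\phi)=0$,
\[
(\phi,\cL_2F_0)=DG^\flat+G^\flat\big((\phi,P_2\phi)-\tfrac12\tr\beta\big).
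\]
Next, $\cR\cL_1\phi=\cR P_1\phi+\ell_v\phi$. Integration by parts and the symmetry of $\cR$ give
\begin{align*}
(\phi,\cL_1\cR\cL_1\phi)&=(\phi,P_1\cR P_1\phi)+(\phi,P_1(\ell_v\phi))+(v\cdot\partial\phi,\,\cR P_1\phi+\ell_v\phi)\\
&=(\phi,P_1\cR P_1\phi)+(\phi,(P_1\ell_v-\ell_vP_1)\phi)-\tfrac12\langle\Sigma^{-1}v,v\rangle .
\end{align*}
Let $h_i$ be the linear function $Y_i(\ell_v)$. Then
\[
P_1\ell_v-\ell_vP_1=v^iY_i+\tfrac12\Sigma^{ij}(h_i\partial_j+\partial_jh_i),
\]
so that by \eqref{ids},
\begin{equation}\label{comm}
(\phi,(P_1\ell_v-\ell_vP_1)\phi)=-\tfrac12\tr A_v .
\end{equation}
Altogether, $(\phi,\cL_1F_1+\cL_2F_0)=DG^\flat-LG^\flat$. On $\cZ$ this equals $XG-LG$, so the two differ by $O(\ve)$.
\end{proof}

\subsection{Estimates for the stopped process}
Let $\tau$ be the first time at which one of the two inequalities in \eqref{tube} fails, with $\tau=\infty$ if there is none. Then $\PP_\ve(\gamma)=\PP(\tau>T)$. For small $\ve$, the stopped process $(t,\hat x_t)$ stays in a fixed compact subset of $\cO$. Write
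\[
z_t=Z(t,\hat x_t)/\ve,\qquad\Theta_t=e^{\Lambda_t/\ve^2}\phi_t(z_t),
\]
and define
\[
\sfm_t(G)=\EE\big[\Theta_{t\wedge\tau}G(t\wedge\tau,\hat x_{t\wedge\tau})\big],\qquad\sfn_t(G)=\EE\big[\Theta_tG(t,\hat x_t);\,\tau>t\big].
\]
Note that $\sfn_t(G)\le\sfm_t(G)$ if $G\ge0$. The constants below do not depend on $t$ or on small $\ve$.

\begin{lemma}\label{lem:est}
The following estimates hold.
\begin{enumerate}[\rm(a)]
\item $\sfm_t(1)\le C$, and $\sfn_t(1)\le C\sfn_s(1)$ for $s\le t$.
\item $e^{\Lambda_t/\ve^2}\PP(\tau>t)\le C\sfn_{t-\ve^2}(1)$ for $t\ge\ve^2$.
\item For every smooth $G$,
\[
\sfm_t(G)=\phi_0(0)G(0,f_0)+\int_0^t\sfn_s(XG-LG)\,ds+O(\ve).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{HZ}, there is a $c>0$ such that, for small $\ve$,
\begin{equation}\label{Z2}
\cG|Z|^2=\tr\Sigma_t+O(\ve)\ge c .
\end{equation}
Let $\Psi=\Psi_1+\ve^2-|Z|^2$. Since $1-|z|^2\le C\phi$, we have $\Psi=(1+O(\ve))[\phi]$ and
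\[
(\cG+\ve^{-2}\mu_t)\Psi\le C[\phi]+O(\ve)-c\le C'\Psi .
\]
Thus $e^{\Lambda_t/\ve^2-C't}\Psi(t,\hat x_t)$, stopped at $\tau$, is a non-negative supermartingale. This gives (a).

Let $s=t-\ve^2$. Dynkin's formula and \eqref{Z2} give
\begin{align*}
c\,\ve^2\,\PP(\tau>t)&\le c\,\EE[t\wedge\tau-s;\,\tau>s]\\
&\le\ve^2\,\EE[1-|z_s|^2;\,\tau>s]\le C\ve^2e^{-\Lambda_s/\ve^2}\sfn_s(1).
\end{align*}
Since $\Lambda_t-\Lambda_s=O(\ve^2)$, this proves (b).

By (a) and (b), $e^{\Lambda_t/\ve^2}\PP(\tau>t)\le C$ for $t\ge\ve^2$, and this bound is trivial for $t\le\ve^2$. Apply Dynkin's formula to $e^{\Lambda_t/\ve^2}\Psi_G$. The two errors in Lemma~\ref{lem:test} contribute at most
\[
C\ve\Big(1+\sfm_t(1)+\int_0^te^{\Lambda_s/\ve^2}\PP(\tau>s)\,ds\Big)=O(\ve).
\]
This proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{th:OM}}

\emph{Step 1: Concentration of the frame.}
Let $(t,\bar f_t)$, $0\le t\le t_1$, be a compact piece of the integral curve of $X$ starting at $(0,f_0)$. Choose an embedding $\iota$ of $\Ort(E)$ in a Euclidean space, and set
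\[
G_*(t,f)=|\iota(f)-\iota(\bar f_t)|^2 .
\]
Then $XG_*=2\langle\iota(f)-\iota(\bar f_t),\,X\iota(t,f)-X\iota(t,\bar f_t)\rangle$, so $|XG_*|\le CG_*$ on compact sets. Lemma~\ref{lem:est}(c), applied on $[0,t_1]$, gives $\sfm_t(G_*)\le C\int_0^t\sfm_s(G_*)\,ds+C\ve$. By Gronwall's inequality,
\begin{equation}\label{conc}
\sfm_t(G_*)\le C\ve,\qquad t\le t_1 .
\end{equation}

\emph{Step 2: Non-admissible curves.}
The curve $\pi(\bar f_t)$ satisfies \eqref{adm}. If it agrees with $\gamma$ for as long as it exists, then by compactness it exists on $[0,T]$, and $\gamma$ is admissible. So if $\gamma$ is not admissible, we can choose $t_1<T$ with $\pi(\bar f_{t_1})\ne\gamma_{t_1}$. For small $\ve$, the variable $G_*(t_1,\hat x_{t_1})$ is then bounded below by a positive constant on $\{\tau>t_1\}$. Hence $\sfn_{t_1}(1)\le C\ve$ by \eqref{conc}. Parts (a) and (b) of Lemma~\ref{lem:est} give $e^{\Lambda_T/\ve^2}\PP(\tau>T)\le C\ve$, which proves the theorem in this case.

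\emph{Step 3: The weighted mass.}
Assume from now on that $\gamma$ is admissible. By Lemma~\ref{lem:L}, we may take $t_1=T$ and $\bar f_t=f_t$. Put $\delta=\ve^{1/3}$, and let $I$ be the indicator function of $\{\bar d(\pi(f),\gamma_t)\ge\delta/2\}$. Then $I\le C\delta^{-2}G_*$, so
\begin{equation}\label{side}
\sfm_t(I)\le C\ve^{1/3}.
\end{equation}
If $\tau\le T$, then either $|z_\tau|=1$ and $\Theta_\tau=0$, or $I(\tau,\hat x_\tau)=1$. Thus $0\le\sfm_t(1)-\sfn_t(1)\le C\ve^{1/3}$. Moreover, $|L(t,f)-L(t,f_t)|\le CG_*^{1/2}$. By \eqref{conc} and the Cauchy--Schwarz inequality, $\sfn_t(L)=L(t,f_t)\sfn_t(1)+O(\ve^{1/2})$. Lemma~\ref{lem:est}(c) with $G=1$ now reads
\[
\sfn_t(1)=\phi_0(0)-\int_0^tL(s,f_s)\,\sfn_s(1)\,ds+O(\ve^{1/3}).
\]
By Gronwall's inequality, uniformly in $t$,
\begin{equation}\label{mass}
\sfn_t(1)=\phi_0(0)\exp\Big(-\int_0^tL(s,f_s)\,ds\Big)+O(\ve^{1/3}).
\end{equation}

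\emph{Step 4: Removing the weight.}
For $a>0$, let $p_a(z)$ be the probability that $z+\Sigma_T^{1/2}B_t$ stays in $\BB$ for $t\le a$. This function is continuous on $(0,\infty)\times\R^J$. Put $c_T=\int_\BB\phi_T\,dz$. By the spectral theorem and elliptic regularity, $e^{a\mu_T}p_a\to c_T\phi_T$ in $C^1(\overline\BB)$ as $a\to\infty$. By \eqref{Hopf},
\begin{equation}\label{spec}
|e^{a\mu_T}p_a-c_T\phi_T|\le\eta_a\phi_T,\qquad\text{where }\eta_a\to0\text{ as }a\to\infty .
\end{equation}

Fix $a$, and let $s=T-a\ve^2$ and $\tilde z_t=z_s+\ve^{-1}\Sigma_T^{1/2}(B_t-B_s)$. On $[s,T\wedge\tau]$, It\^o's formula and \eqref{HZ} give
\[
dz_t=\ve^{-1}\big(\Sigma_T^{1/2}+O(\ve)\big)\,dB_t+O(\ve^{-1})\,dt .
\]
Let $\mathcal F_s$ be the Brownian filtration. By Doob's inequality, on $\{\tau>s\}$,
\[
\EE\Big[\sup_{s\le t\le T\wedge\tau}\big(|z_t-\tilde z_t|^2+\bar d(x_t,x_s)^2\big)\,\Big|\,\mathcal F_s\Big]\le C_a\ve^2 .
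\]
So the supremum is less than $\ve$, outside an event of conditional probability $O(\ve)$. Suppose that it is less than $\ve$. Then $\tau>T$ implies $\max_{[s,T]}|\tilde z_t|<1+\ve^{1/2}$. Conversely, for small $\ve$, the conditions $\max_{[s,T]}|\tilde z_t|<1-\ve^{1/2}$ and $I(s,\hat x_s)=0$ imply $\tau>T$. By Brownian scaling and the continuity of $p$, it follows that
\[
\big|\PP(\tau>T\mid\mathcal F_s)-p_a(z_s)\big|\le p_a(z_s)I(s,\hat x_s)+o(1),
\]
uniformly on $\{\tau>s\}$.

Integrate this over $\{\tau>s\}$ and multiply by $e^{\Lambda_T/\ve^2}=e^{\Lambda_s/\ve^2}e^{a\mu_T}(1+o(1))$. By \eqref{Hopf}, $\phi_T=(1+o(1))\phi_s$ uniformly on $\BB$. The first error term then tends to zero by \eqref{spec} and \eqref{side}, and the second by Lemma~\ref{lem:est}(a),(b). Using \eqref{spec} for the main term, we obtain
\[
\limsup_{\ve\downarrow0}\big|e^{\Lambda_T/\ve^2}\PP(\tau>T)-c_T\,\sfn_s(1)\big|\le C\eta_a ,
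\]
with $C$ independent of $a$. By \eqref{mass} and Lemma~\ref{lem:L}, $\sfn_s(1)\to\phi_0(0)e^{-\OM(\gamma)}$. Letting $a\to\infty$ completes the proof.\qed

\begin{remark}
The limit does not depend on $\bar d$, and the exponent $1/3$ has no special meaning. The same proof works with any width $\delta=\delta(\ve)$ such that $\delta\to0$ and $\ve/\delta^2\to0$.
\end{remark}

\section{Equations for most probable paths}\label{sec:eq}
A \emph{most probable path} from $o$ to $y$ is a minimizer of \eqref{OM} among the admissible curves with $\gamma_T=y$. We regard $\OM$ and the endpoint $\Pi(v)=\gamma_T$ as smooth functions of the control, defined on an open subset of $L^2$. As in \cite{GS}, a curve is \emph{singular} if $d\Pi$ is not surjective at its control. This notion does not involve the functional, and such curves are characterized in \cite[Lemma~2.5]{GS}. We call a non-singular curve an \emph{extremal} if $d\OM$ vanishes on $\ker d\Pi$. By the implicit function theorem, every non-singular most probable path is an extremal.

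Introduce a one-form on $M$ and a function on $\Ort(E)$ by
\[
\theta(w)=\tfrac12\tr_E\cT(w,\cdot),\qquad U_t=\tfrac12\tr_E\nabla u_t+W_{\Sigma_t}.
\]
Then $\OM=\En+\int_0^T(\theta(\dot\gamma_t)+U_t(f_t))\,dt$. We pair $\wedge^2E$ with the skew endomorphisms $\Omega$ of $E$ by $\langle w_1\wedge w_2,\Omega\rangle=\langle\Omega w_1,w_2\rangle$. Following \cite{GS}, we set $K(\chi,w_1)(w_2)=\langle\chi,R(w_1,w_2)|_E\rangle$. At a frame $f$, let $d^hU_t(w)$ be the derivative of $U_t$ along the horizontal lift of $w\in TM$, and define $d^vU_t\in\wedge^2E$ by
\[
\langle d^vU_t,\Omega\rangle=\tfrac{d}{ds}U_t(e^{s\Omega}f)\big|_{s=0}.
\]
We write $\nabla_t$ for the covariant derivative along a curve.

\begin{theorem}\label{th:MPP}
A non-singular admissible curve $\gamma$ is an extremal if and only if there are absolutely continuous $\lambda_t\in T^*_{\gamma_t}M$ and $\chi_t\in\wedge^2E_{\gamma_t}$ such that
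\begin{equation}\label{MPP}
\left\{\begin{aligned}
\dot\gamma_t&=u_t(\gamma_t)+f_t\Sigma_tf_t^{-1}\sharp\lambda_t,\\
\nabla_t\lambda_t&=-\lambda_t\big(\nabla u_t+\cT(\dot\gamma_t,\cdot)\big)+K(\chi_t,\dot\gamma_t)+d^hU_t(f_t)-d\theta(\dot\gamma_t,\cdot),\\
\nabla_t\chi_t&=(\dot\gamma_t-u_t(\gamma_t))\wedge\sharp\lambda_t-d^vU_t(f_t),\qquad\chi_T=0 .
\end{aligned}\right.
\end{equation}
Extremals are smooth. In particular, a non-singular most probable path $\gamma$ solves \eqref{MPP} and satisfies $\lim_{\ve\downarrow0}\PP_\ve(\tilde\gamma)/\PP_\ve(\gamma)\le1$ for every smooth $\tilde\gamma$ with the same endpoints.
\end{theorem}

\begin{proof}
Vary the control as $v+sk$. At $s=0$, write $\eta_t=\partial_s\gamma_t$ and $\nabla_sf_t=\Omega_tf_t$. Differentiating \eqref{adm} and $\nabla_tf_t=0$ in $s$ gives
\[
\nabla_t\eta=fk+\Omega fv+\nabla_\eta u+\cT(\dot\gamma,\eta),\qquad\nabla_t\Omega=R(\dot\gamma,\eta)|_E,
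\]
with $\eta_0=0$ and $\Omega_0=0$. The first variation is
\begin{multline*}
d\OM(k)=\theta(\eta_T)\\
+\int_0^T\Big(\langle\Sigma^{-1}v,k\rangle-d\theta(\dot\gamma,\eta)+d^hU(\eta)+\langle d^vU,\Omega\rangle\Big)dt .
\end{multline*}
For fixed $\gamma$, the last two equations of \eqref{MPP} are affine in $(\lambda,\chi)$ with integrable coefficients. They have a unique solution for each $\lambda_T$, and this solution satisfies
\[
\tfrac{d}{dt}\big(\lambda(\eta)-\langle\chi,\Omega\rangle\big)=\langle\sharp\lambda,fk\rangle-d\theta(\dot\gamma,\eta)+d^hU(\eta)+\langle d^vU,\Omega\rangle .
\]
Since $\chi_T=0$ and $\eta_T=d\Pi(k)$, integration gives
\begin{equation}\label{var}
d\OM(k)=(\lambda_T+\theta)(d\Pi(k))+\int_0^T\langle\Sigma^{-1}v-f^{-1}\sharp\lambda,k\rangle\,dt .
\end{equation}
If the first equation of \eqref{MPP} holds, then the integral vanishes and $\gamma$ is an extremal. Conversely, at an extremal we have $d\OM=\alpha\circ d\Pi$ for some covector $\alpha$. With $\lambda_T=\alpha-\theta$, the integral in \eqref{var} vanishes for all $k$, and the first equation follows.

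Together with $\nabla_tf_t=0$, the system \eqref{MPP} is a smooth ordinary differential equation for $(f,\lambda,\chi)$. Its solutions are therefore smooth, and Theorem~\ref{th:OM} gives the last claim.
\end{proof}

\begin{remark}
Deleting the terms with $\theta$ and $U$ leaves the dMPP equations of \cite[Theorem~3.1]{GS}. Our normalization of $\chi$ is that of \cite[Lemma~2.3]{GS}. The theorem in \cite{GS} is printed with an additional factor $\frac12$ in the equation for $\chi$.
\end{remark}

\subsection{Existence and the small noise limit}
Let $\OM^\kappa$ be the functional obtained by replacing $\Sigma_t$ with $\kappa\Sigma_t$.

\begin{proposition}\label{prop:small}
Let $M$ be compact, and let $y$ be the endpoint of some admissible curve. For each $\kappa>0$, there is a most probable path from $o$ to $y$ for $\OM^\kappa$. Every sequence of such paths with $\kappa\to0$ has a subsequence that converges uniformly to a minimizer of $\En$ among the admissible curves ending at $y$.
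\end{proposition}

\begin{proof}
By the homogeneity of $W$, we have $\kappa\OM^\kappa=\En+\kappa I_1+\kappa^2I_2$, where $I_1$ and $I_2$ are the integrals of the trace term and the potential in \eqref{OM}. Both are bounded in absolute value by $C(1+\|v\|_{L^2})$.

The equation $\dot f=H_v+hu$ is affine in $v$. By the Arzel\`a--Ascoli theorem and uniqueness of solutions, weak convergence of controls implies uniform convergence of frames. Hence $\Pi$, $I_1$ and $I_2$ are weakly sequentially continuous. Since $\En$ is coercive and weakly lower semicontinuous, minimizers $v^\kappa$ exist.

Comparison with a fixed competitor shows that $v^\kappa$ is bounded for $\kappa\le1$. Thus $\En(v^\kappa)\le\En(\tilde v)+O(\kappa)$ for each $\tilde v$ with $\Pi(\tilde v)=y$. Every weak limit point of $v^\kappa$ therefore minimizes $\En$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Anisotropic Brownian motion}
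Let $E=TM$ with $d\ge2$, and let $\nabla$ be the Levi-Civita connection. For $\Sigma=\operatorname{diag}(s_1,\dots,s_d)$, define, without summation,
\[
m_{ij}=\int_\BB(s_iz^j\partial_i\phi-s_jz^i\partial_j\phi)(z^j\partial_i\phi-z^i\partial_j\phi)\,dz .
\]
These numbers depend only on $s_1,\dots,s_d$.

\begin{theorem}\label{th:Riem}
The Onsager--Machlup function for Riemannian tubes is
\[
\OM(\gamma)=\int_0^T\Big(\tfrac12\big|\Sigma_t^{-1/2}f_t^{-1}(\dot\gamma_t-u_t)\big|^2+\tfrac12\DIV u_t+W_{\Sigma_t}(f_t)\Big)dt,
\]
where, with the curvature written in the frame $f$,
\begin{equation}\label{WR}
W_\Sigma(f)=-\frac1{12}\tr(\Sigma\Ric)-\frac13\int_\BB\big\langle R(\Sigma\,\partial\phi,z)z,\partial\phi\big\rangle\,dz .
\end{equation}
If $\Sigma$ is diagonal, then
\begin{equation}\label{Wsec}
W_\Sigma(f)=-\sum_{i<j}\Big(\frac{s_i+s_j}{12}+\frac{m_{ij}}3\Big)\sec(fe_i,fe_j).
\end{equation}
\end{theorem}

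\begin{proof}
Here $\nabla\Phi$ is the Hessian of $\frac12d_g(\cdot,y)^2$. The Jacobi equation gives the standard expansion $\nabla_w\Phi=w-\frac13R(w,\Phi)\Phi+O(|\Phi|^3)$. Hence $A_i=0$, $P_1=0$ and $b_i(z)=-\frac13R(e_i,z)z$, so that $\DIV b_i=\frac13\Ric(e_i,z)$. Integration by parts gives
\[
(\phi,\partial_jQ_i\phi)=-(\partial_j\phi,Q_i\phi),\qquad(\phi,Q_j\partial_i\phi)=-(Q_j\phi,\partial_i\phi)+\tfrac16\Ric(e_i,e_j).
\]
Contracting with $-\frac12\Sigma^{ij}$ proves \eqref{WR}.

For diagonal $\Sigma$, the integral in \eqref{WR} equals
\[
\sum_{i<j,\ k<l}\langle R(e_i,e_j)e_l,e_k\rangle\,\big(s_iz^j\partial_i\phi-s_jz^i\partial_j\phi,\ z^l\partial_k\phi-z^k\partial_l\phi\big).
\]
Since $\phi$ is now even in each coordinate, only the terms with $(i,j)=(k,l)$ remain.
\end{proof}

For $\Sigma=\id$, the ground state is radial and $m_{ij}=0$. Then $W$ is $-\frac1{12}$ times the scalar curvature, and we recover the theorem of \cite{TW,FK}. In general the $m_{ij}$ do not vanish. We show in Appendix~\ref{app} that
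\begin{equation}\label{mij}
m_{ij}=-(s_i-s_j)^2\big(c_d+O(|\Sigma-\id|)\big),\qquad c_d>0 .
\end{equation}
The potential therefore depends on the whole curvature tensor, and not only on the Ricci tensor.

\subsection{Locally symmetric spaces}
We can now decide when the driving noise selects the correct paths.

\begin{theorem}\label{th:sym}
Let $\nabla$ be the Levi-Civita connection of $(M,g)$, and let $u=0$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\nabla R=0$.
\item For all $o$ and $\Sigma_t$, the difference $\OM-\En$ does not depend on the admissible curve.
\item For all $o$ and all constant $\Sigma$, every dMPP is an extremal of $\OM$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (a), the curvature is constant in a parallel frame. Then $W_{\Sigma_t}(f_t)=W_{\Sigma_t}(f_0)$ by \eqref{WR}, which gives (b). Clearly (b) implies (c).

Assume (c). Choose any $o$, any frame $f_0$, and any $\Sigma$ that is diagonal in this frame. The constant curve is a dMPP, so it solves \eqref{MPP}. The first equation gives $\lambda=0$, and the second then gives $d^hW_\Sigma(f_0)=0$. For $w\in T_oM$, put $k_{ij}=\langle(\nabla_wR)(e_i,e_j)e_j,e_i\rangle$, without summation. By \eqref{Wsec},
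\[
\sum_{i<j}\Big(\frac{s_i+s_j}{12}+\frac{m_{ij}}3\Big)k_{ij}=0\qquad\text{for all }s_1,\dots,s_d>0 .
\]
Set $s_i=1+ra_i$. By \eqref{mij}, the coefficient of $r^2$ gives $\sum_{i<j}(a_i-a_j)^2k_{ij}=0$ for all $a\in\R^d$. The coefficient of $a_ia_j$ then gives $k_{ij}=0$. The frame was arbitrary, so all sectional curvatures of the algebraic curvature tensor $\nabla_wR$ vanish. Hence $\nabla_wR=0$.
\end{proof}

\subsection{Sub-Riemannian diffusions}
For isotropic noise, the potential has a closed form for any $E$ and any compatible connection. Let $\Delta=\sum_i\nabla^2_{fe_i,fe_i}$ be the sub-Laplacian of $\nabla$.

\begin{proposition}\label{prop:iso}
For $f\in\Ort(E)_y$, we have $W_{\id}(f)=\frac18\Delta^2\varrho(\cdot,y)\big|_y$.
\end{proposition}

\begin{proof}
We use Section~\ref{sec:exp} with $\gamma\equiv y$, $u=0$ and $\Sigma=\id$, so that $Z^i=H_i\varrho$. Write $\varrho_{kji}=H_kH_jH_i\varrho$. Differentiating $|Z|^2=2\varrho$ gives $Z^iH_jZ^i=Z^j$. Applying $H_lH_k$, we find $\varrho_{ljk}+\varrho_{kjl}=0$ on $\cZ$. Consequently, on $\cZ$,
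\[
\tr A_j=\varrho_{kjk}=0,\qquad H_kH_kZ^i=-H_i\Delta\varrho .
\]
Since $\Delta\varrho=J$ on $\cZ$, we can write
\[
\tfrac12(\Delta\varrho-J)=\langle c,Z\rangle+\langle qZ,Z\rangle
\]
with a slow vector $c$ and a smooth symmetric matrix $q$. On $\cZ$ we have $2c^i=H_i\Delta\varrho$. Applying $H_kH_k$ gives $\frac12\Delta^2\varrho=2\tr q-2|c|^2$ there.

The ground state is radial, say $\phi(z)=\varphi(|z|^2/2)$, so $[\phi]=\varphi(\varrho/\ve^2)$. The chain rule gives the exact formula
\[
\cG[\phi]=\ve^{-2}[\cL_0\phi]+\ve^{-1}[c\cdot\partial\phi]+[qz\cdot\partial\phi].
\]
Compare this with Lemma~\ref{lem:exp} at the points obtained by flowing from $\cZ$ along $H_z$ for time $\ve$. At these points, $Z/\ve\to z$. The terms of order $\ve^{-1}$ show that $P_1\phi=c\cdot\partial\phi$ on $\cZ$. Both sides are slow, so they differ by $O_2$. The terms of order one then show that $P_2\phi=qz\cdot\partial\phi$ on $\cZ$.

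By \eqref{ids} and \eqref{comm}, we get $(\phi,P_2\phi)=-\frac12\tr q$ and
\[
(\phi,P_1\cR P_1\phi)=-(\phi,P_1(\ell_c\phi))=\tfrac12\tr A_c+\tfrac12|c|^2=\tfrac12|c|^2 .
\]
Hence $W_{\id}=\frac12(\tr q-|c|^2)=\frac18\Delta^2\varrho$.
\end{proof}

\begin{example}[Equations of constant rank]
Let $\sigma_1,\dots,\sigma_J$ be pointwise linearly independent vector fields, and consider
\[
dx_t=\sigma_j(x_t)\circ dB_t^j+u_t(x_t)\,dt .
\]
This includes the landmark processes of \cite[Section~6.2]{GS}. Declare the $\sigma_j$ to be orthonormal and parallel. An admissible curve is an integral curve of $\xi_t=v_t^j\sigma_j+u_t$, and $\nabla_{\sigma_k}u_t+\cT(\xi_t,\sigma_k)=[\sigma_k,\xi_t]$. Therefore
\[
\OM(\gamma)=\int_0^T\Big(\tfrac12|v_t|^2+\tfrac12\big\langle\pr[\sigma_k,\xi_t],\sigma_k\big\rangle+\tfrac18(\Delta^2\varrho)(\gamma_t,\gamma_t)\Big)dt,
\]
with $\Delta=\sum_j\sigma_j^2$.
\end{example}

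\begin{example}[Carnot groups]
Let the $\sigma_j$ be a left invariant basis of the first layer of a Carnot group $G$. Take $u=0$ and $N_y=y[G,G]$. Then $2\varrho$ is the squared Euclidean distance in $G/[G,G]$, so $\Delta\varrho=J$. All brackets of the $\sigma_j$ lie in $\ker\pr$. Thus $\OM(\gamma)=\frac12\int_0^T|\dot\gamma_t|^2dt$ on horizontal curves, and the most probable paths are the length minimizers of constant speed. On the Heisenberg group, this is the functional found in \cite{CG} for a different family of tubes.
\end{example}

\appendix
\section{The weights near isotropic covariance}\label{app}
We prove \eqref{mij}. Indices are not summed here, and $i\ne j$. Let $k^2$ be the first Dirichlet eigenvalue of $-\sum_l\partial_l^2$ on the unit ball of $\R^d$.

\begin{lemma}
We have $m_{ij}=(s_i-s_j)^2h_{ij}(s)$ with $h_{ij}$ smooth, and
\[
-h_{ij}(1,\dots,1)=c_d:=\frac{k^2}{d^3(d+2)}\Big(\frac{d(d+4)}2-k^2\Big)>0 .
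\]
\end{lemma}

\begin{proof}
The function $\zeta=z^j\partial_i\phi-z^i\partial_j\phi$ vanishes on $\partial\BB$ and is orthogonal to $\phi$. It satisfies $(\cL_0+\mu)\zeta=(s_j-s_i)\partial_i\partial_j\phi$. Hence $\zeta=(s_i-s_j)\psi$ with $\psi=\cR\partial_i\partial_j\phi$. The first factor in the definition of $m_{ij}$ is $s_j\zeta+(s_i-s_j)z^j\partial_i\phi$. We can therefore take
\[
h_{ij}=(s_j\psi+z^j\partial_i\phi,\,\psi),
\]
which is smooth in $s$.

Now let $\Sigma=\id$. Write $r=|z|$, denote radial derivatives by primes, and put $q=\phi''-\phi'/r$. Then $\partial_i\partial_j\phi=q\,z^iz^j/r^2$, and the eigenvalue equation gives $q=-d\,\phi'$ at $r=1$. The function $-z^j\partial_i\phi-\frac1d\partial_i\partial_j\phi$ thus vanishes on $\partial\BB$. It is orthogonal to $\phi$ and solves the equation for $\psi$, so it equals $\psi$. This gives
\begin{equation}\label{hij}
h_{ij}=\frac1d(\partial_i\partial_j\phi,z^j\partial_i\phi)+\frac1{d^2}\|\partial_i\partial_j\phi\|^2 .
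\end{equation}

Rellich's identity states that $\int_{\partial\BB}(\phi')^2=2k^2$, and the mean of $(z^iz^j)^2$ on the unit sphere is $1/(d(d+2))$. Integration by parts gives
\[
(\partial_i\partial_j\phi,z^j\partial_i\phi)=\frac{k^2}{d(d+2)}-\frac{k^2}{2d}=-\frac{k^2}{2(d+2)} .
\]
Integrating Bochner's formula gives $\int_\BB|\operatorname{Hess}\phi|^2=k^4-2(d-1)k^2$. Since $|\operatorname{Hess}\phi|^2=\frac1dk^4\phi^2+\frac{d-1}dq^2$, we get $\int_\BB q^2=k^4-2dk^2$, and so
\[
\|\partial_i\partial_j\phi\|^2=\frac{k^4-2dk^2}{d(d+2)} .
\]
Inserting both values in \eqref{hij} gives $h_{ij}=-c_d$.

Finally, the Rayleigh quotient of $1-r^2$ is $d(d+4)/2$. This function is not an eigenfunction, so $k^2<d(d+4)/2$.
\end{proof}

\end{document}
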